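\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\pibarinv}{\overline{\Pi}^{\leftarrow}}
\newcommand{\veps}{\varepsilon}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\dto}{\downarrow}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}

\begin{document}
\title{\bf Small Time Limits of Trimmed Subordinators\\ by Comparison of $\ell^p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_\alpha$ be a driftless subordinator of infinite activity whose L\'evy tail $\pibar_\alpha$ varies regularly at 0 with index $-\alpha$, where $0\le\alpha<1$, and let ${}^{(r)}X_\alpha$ be the process with its $r$ largest jumps removed. Maller and Schindler found the limit in $\D[0,1]$, as $t\dto0$, of $(t\pibar_\alpha({}^{(r)}X_\alpha(t\lambda)))^{-1}$. For $\alpha>0$ it is the $\alpha$th power of a trimmed stable subordinator. For $\alpha=0$, under an additional almost sure condition, it is the $(r+1)$st largest jump of a Cauchy process. They also showed that the first limit tends to the second as $\alpha\dto0$. We give a short proof of all three convergences. On a single Poisson process, the transformed subordinator is squeezed between two $\ell^p$ norms with nearby exponents, and H\"older's inequality shows that these norms are close. The argument is the same for $\alpha=0$ as for $\alpha>0$, and it does not need the almost sure condition.
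\end{abstract}

\section{Introduction}\label{s1}
A sum of i.i.d.\ positive random variables with a slowly varying tail has no nondegenerate limit under affine norming. Darling (1952) discovered that an exponential limit appears if the tail function is first applied to the sum. Watanabe (1980) and Kasahara (1986) gave process versions of this result, with an extremal process as the limit. Stable laws behave similarly when their index $\alpha$ tends to 0. Cressie (1975) treated the $\alpha$th power of a stable random variable, and Kasahara (1986), crediting Kotani, treated the $\alpha$th power of a stable subordinator.

For subordinators at small times, Bar-Lev, L\"opker and Stadje (2012) obtained one-dimensional limits of Darling's type from Laplace transforms. Kella and L\"opker (2013) used generators to prove convergence to an extremal process under logarithmic scaling. Maller and Schindler (2019) then established a functional theorem that covers every index $\alpha\in[0,1)$ and allows a fixed number of large jumps to be trimmed. Their theorem is the subject of this paper.

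Their proof, the only one of the full statement known to us, has three separate parts. For $\alpha>0$ it draws on the stable limit theorem of Maller and Mason (2008) and its trimmed version in Buchmann, Ipsen and Maller (2017). For $\alpha=0$ it replaces the trimmed process by its largest remaining jump, with the help of an almost sure hypothesis. It then proves finite dimensional convergence by a combinatorial calculation and verifies four tightness conditions. The limit $\alpha\dto0$ is taken pathwise.

Our starting point is an identity. If $\pibar(x)=x^{-\alpha}$, then $1/\pibar(\sum_i x_i)$ is exactly the $\ell^{1/\alpha}$ norm of the sequence $(1/\pibar(x_i))_i$. For a regularly varying tail, the identity survives as a pair of inequalities in which $\alpha$ is slightly perturbed (Lemma \ref{lem1}). All three convergences then reduce to the continuity of an $\ell^p$ norm in $p$ (Lemma \ref{lem2}). No earlier limit theorem is used, and there are no finite dimensional distributions or tightness conditions to check.

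The tools are classical. The series representation in Section \ref{s3} is that of Ferguson and Klass (1972). Its use in proving limit theorems goes back to LePage, Woodroofe and Zinn (1981), and Buchmann, Fan and Maller (2016) developed such representations for trimmed L\'evy processes. The idea of building all stable subordinators from one Poisson process, so that $\alpha\dto0$ becomes the passage from $\ell^p$ to $\ell^\infty$, comes from Kasahara (1986) and Section 5 of Maller and Schindler (2019). Inequality \eqref{potter} is a form of Potter's bounds (Bingham, Goldie and Teugels (1987), Theorem 1.5.6), and we include its short proof. Our contribution is to sum these bounds over the jumps, which makes the limit $t\dto0$ a comparison of norms as well.

\section{Notation and Statement of Results}\label{s2}
Write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. For $\alpha\in[0,1)$, let $X_\alpha$ be a driftless subordinator with L\'evy measure $\Pi_\alpha$ and tail $\pibar_\alpha(x)=\Pi_\alpha((x,\infty))$. We assume that
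\begin{equation}\label{rv}
\pibar_\alpha(0+)=\infty
\quad{\rm and}\quad
\lim_{x\dto0}\frac{\pibar_\alpha(cx)}{\pibar_\alpha(x)}=c^{-\alpha}\ \ {\rm for\ all}\ c>0.
\end{equation}
Let $\Delta X_\alpha^{(1)}(t)\ge\Delta X_\alpha^{(2)}(t)\ge\cdots$ be the jumps of $X_\alpha$ on $[0,t]$, listed with multiplicity. For $r\in\N_0$ the trimmed process is
\[
{}^{(r)}X_\alpha(t)=X_\alpha(t)-\sum_{i=1}^r\Delta X_\alpha^{(i)}(t).
\]

For $\alpha\in(0,1)$, let $S_\alpha$ be the driftless subordinator with L\'evy tail $x^{-\alpha}$, so that $\EE e^{-uS_\alpha(t)}=e^{-t\Gamma(1-\alpha)u^\alpha}$, and define ${}^{(r)}S_\alpha$ in the same way. Let $\Delta\xi_\lambda^{(1)}\ge\Delta\xi_\lambda^{(2)}\ge\cdots$ be the jumps on $[0,\lambda]$ of a Cauchy process $\xi$ with L\'evy measure $x^{-2}\,\rmd x$ on $(0,\infty)$.

The processes in the theorem have time parameter $\lambda\in[0,1]$ and vanish at $\lambda=0$, since we take $1/\pibar_\alpha(0)=0$. The symbol $\todr$ denotes convergence in distribution in $\D[0,1]$ with the Skorohod $J_1$ topology.\footnote{If $\Pi_\alpha$ has bounded support, then $\pibar_\alpha(X_\alpha(t))$ can be 0. On that event, replace the path on the left of \eqref{left} or \eqref{right} by the zero path. The probability of the event tends to 0 as $t\dto0$, so the choice of convention does not matter.}

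\begin{thm}\label{th1}
Assume \eqref{rv} and let $r\in\N_0$. Then
\begin{alignat}{2}
\big(t\pibar_\alpha({}^{(r)}X_\alpha(t\lambda))\big)^{-1}
&\todr\big({}^{(r)}S_\alpha(\lambda)\big)^\alpha
&\quad&{\rm as}\ t\dto0,\ {\rm for}\ \alpha\in(0,1),\label{left}\\
\big(t\pibar_0({}^{(r)}X_0(t\lambda))\big)^{-1}
&\todr\Delta\xi_\lambda^{(r+1)}
&&{\rm as}\ t\dto0,\label{right}\\
\big({}^{(r)}S_\alpha(\lambda)\big)^\alpha
&\todr\Delta\xi_\lambda^{(r+1)}
&&{\rm as}\ \alpha\dto0.\label{bottom}
\end{alignat}
\end{thm}

\medskip\noindent{\bf Remarks.}\ (i)\ These are the three arrows of the diagram in Theorem 2.1 of Maller and Schindler (2019); our references are to the arXiv version. For $\alpha=0$ they also assume that
\begin{equation}\label{side}
\lim_{t\dto0}\frac{{}^{(r)}X_0(t)}{\Delta X_0^{(r+1)}(t)}=1\quad{\rm a.s.}
\end{equation}
We do not use \eqref{side}. The Appendix shows that it can fail under \eqref{rv}, so Theorem \ref{th1} is strictly more general.

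(ii)\ We construct versions of the processes for which each convergence holds almost surely, uniformly in both $\lambda$ and $r$. In particular, the convergences hold jointly in $r$.

\section{Representation of the Processes}\label{s3}
Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $(0,1)$ and independent of the $\Gamma_i$. The pairs $(U_i,\Gamma_i)$ form a Poisson process on $(0,1)\times(0,\infty)$ with Lebesgue intensity.

Fix $\alpha\in[0,1)$, write $\pibar=\pibar_\alpha$, and set $\pibarinv(y)=\inf\{x>0:\pibar(x)\le y\}$ for $y>0$. This function is finite, positive and nonincreasing, and it tends to 0 as $y\to\infty$. By right continuity, $\pibarinv(y)>x$ if and only if $y<\pibar(x)$. Consequently,
\begin{equation}\label{inv}
\pibar(x)\le y\le\pibar(x-)\quad{\rm when}\ x=\pibarinv(y).
\end{equation}
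For $t>0$, the same equivalence shows that $\{y>0:\pibarinv(y/t)>x\}$ has Lebesgue measure $t\pibar(x)$. So the points $(U_i,\pibarinv(\Gamma_i/t))$ form a Poisson process with intensity $\rmd u\times t\Pi_\alpha(\rmd x)$.

A driftless subordinator is the sum of its jumps, and these form a Poisson process with intensity equal to Lebesgue measure times the L\'evy measure (Sato (1999), Section 19). Hence, for each fixed $t$, the points above may be taken as the jump times and sizes of $(X_\alpha(t\lambda))_{0\le\lambda\le1}$. Likewise, the points $(U_i,\Gamma_i^{-1/\alpha})$, when $\alpha>0$, and the points $(U_i,\Gamma_i^{-1})$ may be taken as those of $S_\alpha$ and $\xi$ on $[0,1]$.

In all three cases the jump sizes are nonincreasing in $i$. Trimming at time $\lambda$ therefore leaves the jumps indexed by one and the same set,
\[
I_r(\lambda)=\big\{i\in\N:\ U_i\le\lambda\ {\rm and}\ \#\{j<i:U_j\le\lambda\}\ge r\big\}.
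\]
For $I\subseteq\N$ and $\beta\in[0,1)$, define
\[
Y_t(I)=\sum_{i\in I}\pibarinv(\Gamma_i/t),\qquad
Z_t(I)=\frac1{t\pibar(Y_t(I))},\qquad
M_\beta(I)=\big\|(\Gamma_i^{-1})_{i\in I}\big\|_{1/\beta}.
\]
Here $\|\cdot\|_p$ is the $\ell^p$ norm, $\|\cdot\|_{1/0}$ is the supremum norm, and all three quantities are 0 when $I$ is empty. We obtain the following versions of the processes in Theorem \ref{th1}:
\begin{equation}\label{rep}
\begin{array}{lcl}
Z_t(I_r(\lambda))&{\rm for}&\big(t\pibar_\alpha({}^{(r)}X_\alpha(t\lambda))\big)^{-1},\\[4pt]
M_\alpha(I_r(\lambda))&{\rm for}&\big({}^{(r)}S_\alpha(\lambda)\big)^\alpha,\quad\alpha>0,\\[4pt]
M_0(I_r(\lambda))&{\rm for}&\Delta\xi_\lambda^{(r+1)}.
\end{array}
\end{equation}
Their paths are nondecreasing and right continuous, because this is true of $1/\pibar$ and of each indicator $\lambda\mapsto{\bf 1}\{i\in I_r(\lambda)\}$.

We need only two properties of the sequence $(\Gamma_i)$. Almost surely,
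\begin{equation}\label{good}
M_\rho(\N)<\infty\ \ {\rm for\ all}\ \rho\in[0,1),
\qquad{\rm and}\qquad
\lim_{t\dto0}Y_t(\N)=0.
\end{equation}
The first holds because $\Gamma_i/i\to1$ a.s. For the second, $Y_1(\N)$ has the law of $X_\alpha(1)$ and so is a.s.\ finite. Each term of $Y_t(\N)$ decreases to 0 as $t\dto0$, so dominated convergence applies. From now on we fix an outcome satisfying \eqref{good}, and the remaining estimates are deterministic.

\section{Convergence as $t\dto0$, for any fixed $\alpha\in[0,1)$}\label{s4}
Uniform convergence implies $J_1$ convergence, and almost sure convergence implies convergence in distribution. By \eqref{rep}, both \eqref{left} and \eqref{right} therefore follow on taking $I=I_r(\lambda)$ in the next result.

\begin{thm}\label{th2}
Assume \eqref{rv} and \eqref{good}. Then
\[
\lim_{t\dto0}\ \sup_{I\subseteq\N}\big|Z_t(I)-M_\alpha(I)\big|=0.
\]
\end{thm}

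The proof uses two lemmas. The first places $Z_t(I)$ between two norms, and the second bounds the gap between them.

\begin{lemma}\label{lem1}
Let $0<\veps<1-\alpha$, and put $A=1+\veps$, $\beta=\max(\alpha-\veps,0)$ and $\gamma=\alpha+\veps$. There is a $\delta>0$ such that, for all $t>0$ and $I\subseteq\N$ with $Y_t(I)\le\delta$,
\begin{equation}\label{sandwich}
A^{-1}M_\beta(I)\le Z_t(I)\le A\,M_\gamma(I).
\end{equation}
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem1}:}\
By \eqref{rv}, we can choose $\delta>0$ such that $\pibar(\delta)>0$ and
\[
A^\beta\le\pibar(u/A)/\pibar(u)\le A^\gamma\quad{\rm for}\ 0<u\le\delta.
\]
(When $\alpha=0$, the lower bound is just monotonicity.) Given $0<x\le s\le\delta$, take $k\in\N_0$ with $A^k\le s/x<A^{k+1}$. Iterating the display and using monotonicity gives
\begin{equation}\label{potter}
A^{-1}\Big(\frac sx\Big)^\beta\le A^{k\beta}
\le\frac{\pibar(x)}{\pibar(s)}\le\frac{\pibar(x-)}{\pibar(s)}
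\le A^{(k+1)\gamma}\le A\Big(\frac sx\Big)^\gamma.
\end{equation}

We may suppose that $I$ is nonempty. Put $s=Y_t(I)$ and, for $i\in I$, put $x_i=\pibarinv(\Gamma_i/t)$ and $p_i=x_i/s$. By \eqref{inv}, the number $\Gamma_iZ_t(I)=(\Gamma_i/t)/\pibar(s)$ lies between the two middle terms of \eqref{potter} with $x=x_i$. Rearranging,
\[
A^{-1}Z_t(I)\,p_i^{\gamma}\ \le\ \Gamma_i^{-1}\ \le\ A\,Z_t(I)\,p_i^{\beta},\qquad i\in I.
\]
The $p_i$ are positive and sum to 1, so $\|(p_i^\gamma)\|_{1/\gamma}=\|(p_i^\beta)\|_{1/\beta}=1$, including when $\beta=0$. Taking the $\ell^{1/\gamma}$ norm in the left inequality and the $\ell^{1/\beta}$ norm in the right one gives \eqref{sandwich}.
\halmos

\begin{lemma}\label{lem2}
For $0\le\beta<\gamma<\rho<1$ and every $I\subseteq\N$,
\[
0\le M_\gamma(I)-M_\beta(I)\le\frac{\gamma-\beta}{\rho-\beta}\,M_\rho(\N).
\]
\end{lemma}

\noindent{\bf Proof of Lemma \ref{lem2}:}\
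The lower bound holds because $\ell^p$ norms are nonincreasing in $p$. For the upper bound, put $\theta=(\gamma-\beta)/(\rho-\beta)$, so that $\gamma=(1-\theta)\beta+\theta\rho$. H\"older's inequality and the weighted arithmetic--geometric mean inequality give
\[
M_\gamma(I)\le M_\beta(I)^{1-\theta}M_\rho(I)^\theta
\le(1-\theta)M_\beta(I)+\theta M_\rho(I).
\]
The right side is at most $M_\beta(I)+\theta M_\rho(\N)$.
\halmos

\bigskip\noindent{\bf Proof of Theorem \ref{th2}:}\
Fix $\rho\in(\alpha,1)$, let $0<\veps<\rho-\alpha$, and take $A,\beta,\gamma,\delta$ from Lemma \ref{lem1}. By \eqref{good}, we have $Y_t(\N)\le\delta$ for all small $t$. For such $t$, \eqref{sandwich} holds for every $I$ at once. Since $\beta\le\alpha\le\gamma$, the number $M_\alpha(I)$ lies between the same two bounds. By Lemma \ref{lem2},
\begin{align*}
|Z_t(I)-M_\alpha(I)|
&\le A\,M_\gamma(I)-A^{-1}M_\beta(I)\\
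&\le M_\gamma(I)-M_\beta(I)+2\veps M_\rho(\N)
\le2\veps\Big(\frac1{\rho-\alpha}+1\Big)M_\rho(\N).
\end{align*}
This bound does not depend on $I$, and $\veps$ can be taken arbitrarily small.
\halmos

\section{Convergence of the Stable Limits as $\alpha\dto0$}\label{s5}
Lemma \ref{lem2}, with $(\beta,\gamma,\rho)=(0,\alpha,1/2)$, gives
\[
\sup_{I\subseteq\N}\big|M_\alpha(I)-M_0(I)\big|\le2\alpha\,M_{1/2}(\N),\qquad0<\alpha<1/2.
\]
Taking $I=I_r(\lambda)$ and using \eqref{rep}, we obtain \eqref{bottom}. This completes the proof of Theorem \ref{th1}.
\halmos

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bar-Lev, S.K., L\"opker, A. and Stadje, W. (2012). On the small-time behavior of subordinators. {\it Bernoulli} 18, 823--835.
\item Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). {\it Regular Variation}. Cambridge University Press.
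\item Buchmann, B., Fan, Y. and Maller, R.A. (2016). Distributional representations and dominance of a L\'evy process over its maximal jump processes. {\it Bernoulli} 22, 2325--2371.
\item Buchmann, B., Ipsen, Y.F. and Maller, R.A. (2017). Functional laws for trimmed L\'evy processes. {\it J. Appl. Probab.} 54, 873--889.
\item Cressie, N. (1975). A note on the behaviour of the stable distributions for small index $\alpha$. {\it Z. Wahrsch. Verw. Gebiete} 33, 61--64.
\item Darling, D.A. (1952). The influence of the maximum term in the addition of independent random variables. {\it Trans. Amer. Math. Soc.} 73, 95--107.
\item Ferguson, T.S. and Klass, M.J. (1972). A representation of independent increment processes without Gaussian components. {\it Ann. Math. Statist.} 43, 1634--1643.
\item Kasahara, Y. (1986). A limit theorem for sums of i.i.d.\ random variables with slowly varying tail probability. {\it J. Math. Kyoto Univ.} 26, 437--443.
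\item Kella, O. and L\"opker, A. (2013). Weak convergence of subordinators to extremal processes. {\it Stochastic Process. Appl.} 123. arXiv:1210.2218.
\item LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. {\it Ann. Probab.} 9, 624--632.
\item Maller, R. and Mason, D.M. (2008). Convergence in distribution of L\'evy processes at small times with self-normalization. {\it Acta Sci. Math. (Szeged)} 74, 315--347.
\item Maller, R. and Schindler, T. (2019). Small time convergence of subordinators with regularly or slowly varying canonical measure. {\it Stochastic Process. Appl.} 129. arXiv:1806.09763.
\item Sato, K. (1999). {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Watanabe, S. (1980). A limit theorem for sums of i.i.d.\ random variables with slowly varying tail probability. In {\it Multivariate Analysis V}, 249--261. North-Holland.
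\end{list}

\section{Appendix}\label{s6}
Here we give a slowly varying tail for which \eqref{side} fails for every $r\in\N_0$. The example plays no part in the proof of Theorem \ref{th1}.

For $k\in\N$, let $q_k=1/\log(k+2)$ and $m_k=m_{k-1}/(1-q_k)$, with $m_0=1$. Let $\Pi_0$ put mass 1 at the point 1 and mass $m_k-m_{k-1}=q_km_k$ at $2^{-k}$, $k\in\N$. Then $m_k\to\infty$ and $m_k/m_{k-1}\to1$. It follows that $\int x\,\Pi_0(\rmd x)<\infty$, that $\pibar_0(0+)=\infty$, and that $\pibar_0(x/2)/\pibar_0(x)\to1$ as $x\dto0$. By monotonicity, \eqref{rv} holds with $\alpha=0$.

Fix $r\in\N_0$. Let $F_k$ be the event that $X_0$ has exactly $r+2$ jumps of size $2^{-k}$ in $(0,1/m_k]$, and let $G_k$ be the event that it has no larger jump in that interval. The $F_k$ are independent, and their probabilities $e^{-q_k}q_k^{r+2}/(r+2)!$ have infinite sum. Each $G_k$ is independent of $(F_j)_{j\ge k}$ and has probability $e^{-m_{k-1}/m_k}\ge e^{-1}$. Splitting according to the last $k\in[n,N]$ for which $F_k$ occurs, we get
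\[
\PP\Big(\bigcup_{k=n}^N(F_k\cap G_k)\Big)\ge e^{-1}\,\PP\Big(\bigcup_{k=n}^NF_k\Big)\to e^{-1},\quad{\rm as}\ N\to\infty.
\]
So, with probability at least $e^{-1}$, infinitely many of the events $F_k\cap G_k$ occur. On $F_k\cap G_k$, the ratio in \eqref{side} is at least 2 at time $t=1/m_k$. Hence \eqref{side} fails.
\halmos

\end{document}
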